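# A short proof of the cosine asymptotics for Christoffel–Darboux kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beckermann, Putinar, Saff and Stylianopoulos proved that ratio asymptotics of orthonormal polynomials determine the normalized Christoffel–Darboux kernel outside the support, and hence the effect of adding point masses there. We give a short, self-contained proof under weaker hypotheses. The values of the orthonormal polynomials, listed in reverse order and normalized, stay in a compact subset of $\ell^2$, and every limit point is a geometric sequence. We also derive their finite-degree perturbation formula from Pythagoras' theorem and correct two details in their statements.

## 1. The theorem

Let $\mu$ be a finite positive measure with compact infinite support $S\subset\mathbb C$, and let $U$ be the unbounded component of $\mathbb C\setminus S$. Let $p_0,p_1,\dots$ be the orthonormal polynomials of $\mu$, and put
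$$
K_n(z,w)=\sum_{j=0}^n p_j(z)\overline{p_j(w)},\qquad
C_n(z,w)=\frac{K_n(z,w)}{\sqrt{K_n(z,z)K_n(w,w)}}.
$$
We write $C_n(z_1,\dots,z_\ell;w_1,\dots,w_\ell)$ for the matrix $(C_n(z_i,w_j))_{i,j=1}^\ell$.

**Theorem 1.** *Let $F\subset U$ be compact, and suppose that the rational functions $r_n=p_n/p_{n+1}$ converge uniformly on $F$ to a function $g:F\to\mathbb C$.*

**(a)** *We have $1/K_n(z,z)\to0$ uniformly on $F$, at a geometric rate. Moreover $|g|<1$ on $F$, and $p_n$ has no zero on $F$ for large $n$.*

**(b)** *Uniformly for $z,w\in F$,*
$$
C_n(z,w)\,\frac{|p_n(z)|}{p_n(z)}\,\frac{p_n(w)}{|p_n(w)|}
\longrightarrow
\frac{\sqrt{(1-|g(z)|^2)(1-|g(w)|^2)}}{1-g(z)\overline{g(w)}}=:\Gamma(z,w).
$$

**(c)** *Let $z_1,\dots,z_\ell,w_1,\dots,w_\ell\in F$, with the $g(z_j)$ distinct and the $g(w_j)$ distinct. Uniformly for $z,w\in F$,*
$$
\left|\frac{\det C_n(z_1,\dots,z_\ell,z;w_1,\dots,w_\ell,w)}{\det C_n(z_1,\dots,z_\ell;w_1,\dots,w_\ell)}\right|
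\longrightarrow
|\Gamma(z,w)|\prod_{j=1}^\ell
\left|\frac{g(z)-g(z_j)}{1-g(z)\overline{g(w_j)}}\cdot
\frac{g(w)-g(w_j)}{1-g(z_j)\overline{g(w)}}\right|.
$$

### Previous work

This is the main asymptotic theorem of Beckermann, Putinar, Saff and Stylianopoulos [2, Theorem 5.1]. They assume locally uniform convergence on a domain $\Omega\subset U$ to an analytic, zero-free function $g$. To recover their version, apply Theorem 1 to a compact subset of $\Omega$ enlarged by the points $z_j,w_j$. All references to [2] are to the arXiv text.

Their proof is the only one I know in this generality. It relies on Ambroladze's theorem [1] for the fact that $\limsup|p_n(z)|^{1/n}>1$ on $U$. It also uses an $\varepsilon$-estimate for the products $p_n(z)\overline{p_n(w)}$, two-sided geometric bounds for $p_n$, a comparison of $K_n(z,z)$ with $|p_n(z)|^2$, a telescoping sum with error terms, and a count of zeros and poles of a determinant.

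The other main result of [2], Theorem 4.2, is an exact formula with alternating bounds for the kernel after point masses are added. Formulas of this kind go back to Uvarov [8], and the kernel formula in $\mathbb R^d$ is in Delgado, Fernández, Pérez, Piñar and Xu [3, §2]. Together the two results give a Blaschke product limit [2, Corollary 5.4]. For earlier Blaschke product asymptotics on the circle, see [4].

### What is new

The contribution is the proof in Section 2. It consists of one inequality valid for every measure, one compactness argument, and one step of Gaussian elimination. The bound $|g|<1$, the absence of zeros, the limit and its uniformity all come from that single compactness argument. No error terms are tracked. Nothing is quoted from [1], [2] or potential theory, and $g$ need not be analytic or zero-free.

Section 3 proves the two point-mass results as well. The original proof of [2, Theorem 4.2] is already short, so the gain there is smaller.

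Two statements in [2] are false as printed and are proved here in corrected form. The denominators in (c) are misprinted there, and the monotonicity of the alternating bounds needs an extra condition, which we determine exactly. Section 4 gives the counterexamples. It also shows that, under the hypotheses of [2], distinct points automatically have distinct $g$-values.

The individual tools are classical: Runge's pole-pushing argument, multiplication by a polynomial that is small on the support (see for instance [7]), and Cauchy's determinant. Taking limit points after re-indexing from the top degree is in the spirit of the method of right limits [6].

## 2. Proof of Theorem 1

### Step 1. An inequality

*For every compact $F\subset U$ there is an integer $M\ge1$ such that*
$$
|p_{n-j}(z)|\le 2^{-\lfloor j/M\rfloor}\sqrt{K_n(z,z)}
\qquad(z\in F,\ 0\le j\le n).\tag{1}
$$

For $z\in U$, the function $f_z(x)=1/(z-x)$ is a uniform limit of polynomials on $S$. We recall Runge's argument. The set of $z\in U$ with this property is closed in $U$, and it contains all large $z$ by the geometric series. It is open because $f_{z'}=\sum_{k\ge0}(z-z')^kf_z^{k+1}$ for $z'$ near $z$. Hence it is all of $U$.

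If $s$ is a polynomial close enough to $f_z$ on $S$, then $q(x)=1-(z-x)s(x)$ satisfies $|q(z)|>2\max_S|q|$. This inequality persists near $z$, so finitely many polynomials $q$ serve all points of $F$. Normalize them by $\max_S|q|=1$, and let $M$ be their largest degree.

Given $z\in F$, take such a $q$ with $|q(z)|>2$, and put $k=\lfloor j/M\rfloor$. The polynomial $P=q^kp_{n-j}$ has degree at most $n$ and $L^2(\mu)$-norm at most $1$. Expanding $P$ in $p_0,\dots,p_n$ and applying Cauchy–Schwarz gives
$$
2^k|p_{n-j}(z)|\le|P(z)|\le\sqrt{K_n(z,z)}.
$$
This is (1). Since $p_0$ is a nonzero constant, the case $j=n$ gives the first assertion of (a).

### Step 2. Every limit point is a geometric sequence

Choose $\theta_n(z)$ of modulus one with $\theta_n(z)p_n(z)\ge0$, and consider the unit vectors
$$
v_n(z)=\frac{\theta_n(z)}{\sqrt{K_n(z,z)}}\,
\bigl(p_n(z),p_{n-1}(z),\dots,p_0(z),0,0,\dots\bigr)\in\ell^2(\mathbb N_0).
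$$
By (1), for $z\in F$ they lie in the Hilbert cube $\{x:|x_j|\le2^{-\lfloor j/M\rfloor}\text{ for all }j\}$. This set is norm compact, because the bounds are square summable.

For $|\alpha|<1$, let $e(\alpha)=\sqrt{1-|\alpha|^2}\,(1,\alpha,\alpha^2,\dots)$. We claim that $|g|<1$ on $F$ and that
$$
v_n(z)\longrightarrow e(g(z))\quad\text{in }\ell^2,\text{ uniformly for }z\in F.\tag{2}
$$

Take any $n_k\to\infty$ and any $\zeta_k\in F$. Pass to a subsequence along which $\zeta_k\to\zeta\in F$ and $v_{n_k}(\zeta_k)\to x$ in norm. Then $\|x\|=1$ and $x_0\ge0$. For fixed $j$ and large $n$ we have
$$
v_n(z)_{j+1}=r_{n-j-1}(z)\,v_n(z)_j\qquad(z\in F).
$$
The $r_n$ converge uniformly, so $g$ is continuous and, in the limit, $x_{j+1}=g(\zeta)x_j$. Thus $x$ is a geometric sequence of norm one with $x_0\ge0$. This forces $|g(\zeta)|<1$ and $x=e(g(\zeta))$.

Constant sequences $\zeta_k$ show that $|g|<1$ on all of $F$, so $e\circ g$ is continuous. Therefore $\|v_{n_k}(\zeta_k)-e(g(\zeta_k))\|\to0$ along the subsequence. Since the original sequences were arbitrary, (2) follows.

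The zeroth coordinate of (2) shows that $p_n$ has no zero on $F$ for large $n$. This completes (a) and gives $\theta_n=|p_n|/p_n$. The two sides of (b) are now exactly $\langle v_n(z),v_n(w)\rangle$ and $\langle e(g(z)),e(g(w))\rangle$. So (2) proves (b).

### Step 3. The determinants

For points of the open unit disk, clearing denominators gives
$$
\frac1{1-\alpha_i\bar\beta_j}
-\frac{1-\alpha\bar\beta}{(1-\alpha_i\bar\beta)(1-\alpha\bar\beta_j)}
=\frac{\alpha_i-\alpha}{1-\alpha_i\bar\beta}\cdot
\frac1{1-\alpha_i\bar\beta_j}\cdot
\frac{\bar\beta_j-\bar\beta}{1-\alpha\bar\beta_j}.
$$
Let $\Delta_\ell=\det\bigl(1/(1-\alpha_i\bar\beta_j)\bigr)_{i,j=1}^\ell$, with $\Delta_0=1$, and take $(\alpha_{\ell+1},\beta_{\ell+1})=(\alpha,\beta)$. The left side above is the $(i,j)$ entry after Gaussian elimination with the last diagonal entry as pivot. Hence
$$
\Delta_{\ell+1}=\frac{\Delta_\ell}{1-\alpha\bar\beta}
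\prod_{j=1}^\ell\frac{(\alpha_j-\alpha)(\bar\beta_j-\bar\beta)}{(1-\alpha_j\bar\beta)(1-\alpha\bar\beta_j)}.\tag{3}
$$
By induction, $\Delta_\ell\ne0$ when the $\alpha_j$ are distinct and the $\beta_j$ are distinct.

Now set $\alpha_j=g(z_j)$, $\beta_j=g(w_j)$, $\alpha=g(z)$ and $\beta=g(w)$. Unimodular row and column factors do not change the modulus of a determinant. By (b), the left side of (c) therefore converges uniformly to
$$
\sqrt{(1-|\alpha|^2)(1-|\beta|^2)}\;|\Delta_{\ell+1}/\Delta_\ell|.
$$
By (3), this is the asserted limit. ∎

## 3. Adding point masses

We first work at a fixed index $n$, in the multivariate setting of [2]. Let $\mu$ have compact infinite support in $\mathbb C^d$. Enumerate the monomials, starting with $1$, and discard each one that depends linearly on its predecessors in $L^2(\mu)$. Let $H$ be the span of the first $n+1$ remaining monomials. Then $K_n=K_n^\mu$ is the reproducing kernel of $H$ in the $L^2(\mu)$ inner product, and $C_n$ is defined as before.

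Let $\sigma=\sum_{j=1}^\ell t_j\delta_{z_j}$, where $t_j>0$ and the $z_j$ are distinct points of the Zariski closure of $\operatorname{supp}\mu$. For $d=1$ this closure is $\mathbb C$. The same polynomials have norm zero for $\mu$ and for $\mu+\sigma$, so both measures give the same space $H$. Put
$$
C=(C_n(z_i,z_j))_{i,j=1}^\ell,\qquad
b=(C_n(z,z_1),\dots,C_n(z,z_\ell)),
$$
$$
\tau_j=\bigl(t_jK_n(z_j,z_j)\bigr)^{-1/2},\qquad
D=\operatorname{diag}(\tau_j),\qquad
\rho_n(z)=\frac{K_n^{\mu+\sigma}(z,z)}{K_n^\mu(z,z)}.
$$

**Theorem 2** (cf. [2, Theorem 4.2]). *For all $z\in\mathbb C^d$,*
$$
\rho_n(z)=1-b(C+D^2)^{-1}b^*.\tag{4}
$$
*Suppose, as in [2], that $C$ is invertible, and for $m\ge0$ let*
$$
\Sigma_m=1-\sum_{j=0}^{m-1}(-1)^j\,bC^{-1}(D^2C^{-1})^jb^*.
$$
*Then $\Sigma_m\le\rho_n(z)$ for odd $m$, and $\rho_n(z)\le\Sigma_m$ for even $m$. The full chain*
$$
\Sigma_1\le\Sigma_3\le\cdots\le\rho_n(z)\le\cdots\le\Sigma_2\le\Sigma_0\tag{5}
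$$
*holds for all $z$ if and only if $D^2\le C$ as Hermitian matrices.*

*Proof.* Let $k_z=K_n(\cdot,z)/\sqrt{K_n(z,z)}$. The map $p\mapsto\bigl(p,(\sqrt{t_j}\,p(z_j))_j\bigr)$ identifies $(H,\mu+\sigma)$ isometrically with a subspace $G$ of $(H,\mu)\oplus\mathbb C^\ell$. The equations defining $G$ say that $G^\perp$ is spanned by the vectors $u_j=(k_{z_j},-\tau_j\varepsilon_j)$, where $(\varepsilon_j)$ is the standard basis. Their Gram matrix is $C+D^2$.

On $G$, the functional $p\mapsto p(z)/\sqrt{K_n(z,z)}$ has squared norm $\rho_n(z)$. It is given by the inner product with the unit vector $u=(k_z,0)$. Thus $\rho_n(z)$ is the squared length of the projection of $u$ onto $G$. Since $\langle u_j,u\rangle=b_j$, the projection onto $G^\perp$ has squared length $b(C+D^2)^{-1}b^*$. Pythagoras' theorem gives (4).

For the bounds we use a geometric series, as in [2]. Choose an invertible $T$ with $T^*CT=I$ and $T^*D^2T=\Lambda=\operatorname{diag}(\lambda_i)$, where $\lambda_i>0$. Then
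$$
(C+D^2)^{-1}=T(I+\Lambda)^{-1}T^*,\qquad C^{-1}(D^2C^{-1})^j=T\Lambda^jT^*.
$$
Consequently
$$
\Sigma_m-\rho_n(z)=(-1)^m\sum_{i=1}^\ell|(bT)_i|^2\,\frac{\lambda_i^m}{1+\lambda_i}.
$$
This gives the alternating bounds. If $D^2\le C$, then all $\lambda_i\le1$, so the sum is nonincreasing in $m$ and (5) holds.

Otherwise some $\lambda_i>1$. At $z=z_j$ the vector $bT$ is the $j$th row of the invertible matrix $CT$, so $(bT)_i\ne0$ for some $j$. At that point $|\Sigma_m|\to\infty$, which contradicts (5). ∎

**Corollary 3** (cf. [2, Corollary 5.4]). *In the setting of Theorem 1, let $z_1,\dots,z_\ell\in F$ have distinct $g$-values, and put*
$$
\phi_j(z)=\frac{g(z)-g(z_j)}{1-g(z)\overline{g(z_j)}}.
$$
*Then $\rho_n(z)\to\prod_j|\phi_j(z)|^2$ uniformly on $F$. At each mass point,*
$$
t_kK_n^{\mu+\sigma}(z_k,z_k)
=1-\frac{1+o(1)}{t_kK_n^\mu(z_k,z_k)\prod_{j\ne k}|\phi_j(z_k)|^2}.
$$

*Proof.* Let $A=C+D^2$. By (4),
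$$
\rho_n(z)=\det\begin{pmatrix}A&b^*\\ b&1\end{pmatrix}\Big/\det A.
$$
Conjugate both matrices by the diagonal unitary matrices of phases $\theta_n$. This changes neither the determinants nor $D^2$. By Theorem 1(a), $D\to0$, so by (b) the entries converge uniformly to the corresponding values of $\Gamma$. Formula (3) now gives the first limit.

At $z=z_k$, the vector $b$ is the $k$th row of $A-D^2$. Since $A_{kk}=1+\tau_k^2$, formula (4) becomes $\rho_n(z_k)=\tau_k^2-\tau_k^4(A^{-1})_{kk}$. Dividing by $\tau_k^2$ gives
$$
t_kK_n^{\mu+\sigma}(z_k,z_k)=1-\tau_k^2(A^{-1})_{kk}.
$$
Cramer's rule and (3) show that $(A^{-1})_{kk}\to\prod_{j\ne k}|\phi_j(z_k)|^{-2}$. ∎

## 4. Corrections and complements

Nothing in this section is needed for the proofs above.

### The two corrections

Let $\mu$ be normalized arc length on the unit circle, so that $p_n(z)=z^n$ and $g(z)=1/z$.

*The determinant limit.* In [2, Theorem 5.1] the denominators in the product are printed as $1-g(z)\overline{g(z_j)}$ and $1-g(w_j)\overline{g(w)}$. This agrees with (c) when $w_j=z_j$ for all $j$, but not in general. Take $\ell=1$, $z_1=w=2$ and $w_1=z=-2$. The number $c_n=C_n(2,-2)$ is real and $|c_n|\to3/5$. The quotient in (c) is $|c_n^2-1|/|c_n|$, which tends to $16/15$, as (c) predicts. The printed formula gives $48/125$.

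*Monotonicity.* In [2, Theorem 4.2] the chain (5) is asserted without the condition $D^2\le C$. Take $n=\ell=1$, $z=z_1=2$ and $t_1=1/10$. Then $C=b=1$ and $D^2=2$, so $\Sigma_2=2>1=\Sigma_0$.

The chain does hold in the intended application to outliers, in every dimension and without ratio asymptotics.

**Proposition 4.** *In the setting of Theorem 2, suppose that the $z_j$ lie outside the polynomial convex hull of $\operatorname{supp}\mu$. Then $D^2\le C$, and hence (5) holds, for all large $n$.*

*Proof.* By hypothesis there are polynomials $q_j$ with $q_j(z_j)=1>\max_{\operatorname{supp}\mu}|q_j|$. Multiplying Lagrange polynomials by high powers of the $q_j$ gives polynomials $f_j$ with
$$
f_j(z_i)=\delta_{ij},\qquad \sum_j\|f_j\|_{L^2(\mu)}^2/t_j\le1.
$$
For large $n$, each $f_j$ agrees with an element of $H$ on the Zariski closure of the support, so we may assume $f_j\in H$. For $c\in\mathbb C^\ell$ and $h=\sum_ic_ik_{z_i}$, Cauchy–Schwarz in $L^2(\mu)$ gives
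$$
c^*D^2c=\sum_j|\langle f_j,h\rangle|^2/t_j\le\|h\|^2=c^*Cc.\qquad∎
$$

### Distinct points suffice

For ratio limits with a simple zero at infinity, injectivity near infinity is noted in [5]. The convergence (2) gives injectivity wherever the limit is nonzero.

**Proposition 5.** *In Theorem 1, if $z,w\in F$ and $g(z)=g(w)\ne0$, then $z=w$.*

*Proof.* Expand $xp_{n-1}(x)=\sum_{j=0}^nh_jp_{n-j}(x)$. Then $\sum_j|h_j|^2\le R^2$, where $R=\max_S|x|$. For every $\zeta$ we have $\zeta\,v_n(\zeta)_1=\sum_jh_jv_n(\zeta)_j$. Hence
$$
|z\,v_n(z)_1-w\,v_n(w)_1|\le R\,\|v_n(z)-v_n(w)\|.
$$
By (2), the right side tends to $0$, and the left side tends to $|z-w|\,|g(z)|\sqrt{1-|g(z)|^2}$. ∎

Thus, under the hypotheses of [2], $g$ is univalent on $\Omega$. The assumption of distinct $g$-values in [2, Theorem 5.1 and Corollary 5.4] reduces to the points being distinct.

## References

1. A. Ambroladze, *On exceptional sets of asymptotic relations for general orthogonal polynomials*, J. Approx. Theory 82 (1995).
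2. B. Beckermann, M. Putinar, E. B. Saff and N. Stylianopoulos, *Perturbations of Christoffel–Darboux kernels. I: detection of outliers*, arXiv:1812.06560. Journal version: Found. Comput. Math. 21 (2021).
3. A. M. Delgado, L. Fernández, T. E. Pérez, M. A. Piñar and Y. Xu, *Orthogonal polynomials in several variables for measures with mass points*, arXiv:0911.2818.
4. F. Nazarov, A. Volberg and P. Yuditskii, *Asymptotics of orthogonal polynomials via the Koosis theorem*, arXiv:math-ph/0510012.
5. B. Simanek, *Ratio asymptotics, Hessenberg matrices, and weak asymptotic measures*, arXiv:1303.4813.
6. B. Simanek, *Relative asymptotics for general orthogonal polynomials*, Michigan Math. J. 66 (2017), 175–193.
7. H. Stahl and V. Totik, *General Orthogonal Polynomials*, Cambridge University Press, 1992.
8. V. B. Uvarov, *The connection between systems of polynomials orthogonal with respect to different distribution functions*, USSR Comput. Math. Math. Phys. 9 (1969).
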